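\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proA}[theoremA]{Proposition}
\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{nott}[them]{Notation}
\newtheorem{remq}[them]{Remark}

\title{Short proofs for the Markov transformation\\ of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ley proved that a regular Gaussian process, made Markov along finer and finer sets of times, converges to the Gaussian Markov process with the same marginals and decorrelation rate. Ley also showed that an irregular Gaussian process can have infinitely many such limits. We give short proofs of both theorems. For the first, one telescoping inequality yields finite-dimensional convergence and tightness together. For the second, we write down the process explicitly and check it by two one-line estimates, with no recursive construction and no appeal to Hardy's work on the Weierstrass function. We also obtain the existence of local Markov transforms without Kellerer's extension theorem.
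\end{abstract}

\section{Introduction}

\subsection{Mimicking by Markov processes}

A classical problem asks for a Markov process that has the one-dimensional marginals of a given process and retains some other feature of it. Kellerer \cite{Kel} solved it for martingales and Gy\"ongy \cite{Gyo} for a class of It\^o processes. To treat increasing processes, Boubel and Juillet \cite{BJ} erased the memory of the quantile process at finitely many times and then let the set of times grow. Ley \cite{Ley} called this procedure the \emph{Markov transformation} and studied it for Gaussian processes.

This note reproves the two theorems of \cite{Ley}, for which we know of no proofs besides the original ones. Among later related works, Pitcho \cite{Pit} considers limit points of the same procedure for measures on continuous paths with an invariant marginal, and Naepels and Panaretos \cite{NP} use its Gaussian version on a grid to estimate covariances.

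\subsection{Markov transformation}

All processes are indexed by $\R$. A process $Z$ is \emph{Markov at time $r$} if $(Z_t)_{t\le r}$ and $(Z_t)_{t\ge r}$ are independent given $Z_r$. It is \emph{Markov} if this holds for every $r$.

\begin{defi}[\cite{BJ}]\label{def:made}
Let $X$ be a process and $R\subset\R$ a finite set. We write $X^R$ for a process that is Markov at every time of $R$ and has the law of $X$ on the closure of each component of $\R\setminus R$.
\end{defi}

These conditions determine the law of $X^R$, one interval after another. The \emph{mesh} of $R$ is the largest gap between two consecutive points of $R$. A sequence $(R_n)$ of finite sets is \emph{admissible} if $\min R_n\to-\infty$, $\max R_n\to+\infty$ and the mesh of $R_n$ tends to $0$.

\begin{defi}\label{def:transform}
Let $Y$ be a Markov process.
\begin{enumerate}
\item[(i)] $Y$ is a \emph{Markov transform} of $X$ if, for some admissible sequence $(R_n)$, the finite-dimensional laws of $X^{R_n}$ converge to those of $Y$.
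\item[(ii)] $Y$ is a \emph{local Markov transform} of $X$ if each interval $[s,t]$, $s<t$, has partitions $R_n$ of vanishing mesh along which $(X^{R_n}_s,X^{R_n}_t)\to(Y_s,Y_t)$ in law.
\end{enumerate}
\end{defi}

These are the weak global and weak local transforms of \cite[Section 2.2]{Ley}.

\subsection{Main results}

The four results below are due to Ley, and we list them in the order of \cite[Section 1.3]{Ley}. Our contribution lies in the proofs and in the explicit process of Theorem~\ref{thm:D}.

Let $X$ be a real Gaussian process with mean $m$, continuous covariance $K$ and positive variance. Set
\[
c(s,t)=\frac{K(s,t)}{\sqrt{K(s,s)K(t,t)}},\qquad
L_t(h)=\frac{1-c(t,t+h)}{h},\qquad
\alpha(t)=\lim_{h\to0^+}L_t(h).
\]
The limit $\alpha$, when it exists, is the \emph{instantaneous decorrelation rate} of $X$. A \emph{mimicking process} of $X$ is a Gaussian Markov process with continuous covariance that has the same one-dimensional marginals and the same rate as $X$.

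\begin{proA}\label{pro:A}
If $\alpha$ exists and is finite and continuous, then $X$ has a mimicking process $Y$, unique in law. Its correlation function is
\begin{equation}\label{eq:q}
q(s,t)=\exp\Big(-\int_s^t\alpha(u)\,du\Big),\qquad s\le t.
\end{equation}
\end{proA}

Ley also describes $Y$ by a stochastic differential equation. Neither theorem involves that description, and we do not revisit it.

\begin{theoremA}\label{thm:B}
Let $X$ be a real Gaussian process with mean $m$, continuous covariance and positive variance. Suppose that, for all $a<b$,
\begin{equation}\label{eq:hyp}
\sup_{v\in[a,b]}|L_v(h)-\alpha(v)|\xrightarrow[h\to0^+]{}0 .
\end{equation}
Then $X$ has a mimicking process $Y$, unique in law. For every admissible sequence $(R_n)$ and all $a<b$, the processes $X^{R_n}-m$ and $Y-m$ have continuous modifications on $[a,b]$, and
\[
X^{R_n}-m\longrightarrow Y-m\quad\text{weakly in }\CC([a,b],\R).
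\]
In particular, $Y$ is the only Markov transform of $X$. If $m$ is continuous, then $X^{R_n}\to Y$ weakly in $\CC([a,b],\R)$.
\end{theoremA}

\begin{remq}
We have made explicit two conditions that the proofs in \cite{Ley} use and the statements there leave tacit. Both are needed. First, $X^R$ can have continuous paths only if $m$ is continuous. Second, the mimicking process is unique only among processes with continuous covariance, a condition that enters through \cite[Remark A.5]{Ley}. Indeed, take a stationary Ornstein--Uhlenbeck process and replace it on $[0,+\infty[$ by an independent copy. The result is Gaussian and Markov with the same marginals, and it has the same rate because $\alpha$ is a limit from the right.
\end{remq}

The proof in \cite[Section 4]{Ley} writes the correlation of $X^R$ as a product, expands its logarithm and controls three error sums. A second estimate of these sums then gives the fourth-moment bound for Kolmogorov's criterion. We keep the product formula and the criterion, and replace everything between them by the single line \eqref{eq:key}. The point is that $Y$ is already Markov, so $q$ factors \emph{exactly} along every partition and the two products can be compared factor by factor. The inequality used for this is familiar from the proof of the central limit theorem \cite[Section 27]{Bil}. The principle that transitions agreeing up to $o(h)$ have the same limit underlies Chernoff's product formula; see \cite{SWW}. Since we take no logarithms, Proposition~\ref{pro:A} also no longer needs the theorem of Mehr and McFadden \cite{MM}, which serves in \cite{Ley} to show that correlations are positive.

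Without any regularity, local Markov transforms still exist.

\begin{proA}\label{pro:C}
Every $\R^d$-valued Gaussian process $X$ whose matrices $\Var(X_t)$ are all invertible has a local Markov transform.
\end{proA}

Ley, following \cite{BJ}, checks the five hypotheses of an extension theorem of Kellerer \cite{Kel}. We apply compactness directly to the covariance functions.

The last result gives a negative answer to the uniqueness question of \cite[\S5.5.1]{BJ}. For $\beta\in[0,+\infty]$, let $K_\beta(s,t)=e^{-\beta|t-s|}$, with $K_\infty(s,t)=\mathbf 1_{s=t}$.

\begin{theoremA}\label{thm:D}
Let $\lambda_j=2^{3^j}$, let $\xi_j,\eta_j$ $(j\ge1)$ be independent $\NN(0,1)$ variables, and set
\begin{equation}\label{eq:X}
X_t=\sum_{j\ge1}2^{-j/2}\big(\xi_j\cos(2\pi\lambda_jt)+\eta_j\sin(2\pi\lambda_jt)\big).
\end{equation}
Then $X$ is a stationary Gaussian process with the following properties.
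\begin{enumerate}
\item[(i)] For every $\beta\in[0,+\infty]$, the centred Gaussian process with covariance $K_\beta$ is a Markov transform of $X$.
\item[(ii)] The local Markov transforms of $X$ are exactly the centred Gaussian Markov processes with variance $1$ and non-negative covariance.
\end{enumerate}
\end{theoremA}

The strategy here is Ley's: find a stationary covariance $k$ such that $(1-k(h))/h$ oscillates between $0$ and $+\infty$, then use the intermediate value theorem and uniform grids. Most of \cite[Section 6]{Ley} goes into producing $k$. It starts from Hardy's asymptotics for the Weierstrass function \cite{Har}, deletes recursively chosen blocks of frequencies with the help of a five-part lemma, and concludes by Bochner's theorem. For \eqref{eq:X}, the estimates \eqref{eq:big} and \eqref{eq:small} replace this construction. Rapidly growing frequencies, each dividing the next, are a classical device for building nowhere differentiable functions. For very lacunary series in the study of stationary Gaussian processes, see for instance \cite{FOS}.

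\subsection{Organization of the article}

Section~\ref{sec:prelim} reduces all the statements to questions about covariances. Sections~\ref{sec:A} to~\ref{sec:D} prove the four results in turn. The appendix proves the elementary Gaussian lemma of Section~\ref{sec:prelim}, so that no result of \cite{Ley} is assumed.

\section{Notation and basic facts}\label{sec:prelim}

\begin{nott}
For a finite set $R$ and $s<t$, let $R[s,t]=\{s,t\}\cup(R\,\cap\,]s,t[)$ be the partition of $[s,t]$ induced by $R$. If $(R_n)$ is admissible, the mesh of $R_n[s,t]$ tends to $0$.

An $\R^d$-valued process $X$ is \emph{standardized} if each $X_t$ has law $\NN(0,I_d)$. Its covariance $c(s,t)=\E(X_sX_t^\top)$ is \emph{multiplicative} if $c(s,u)=c(s,t)c(t,u)$ for all $s<t<u$.
\end{nott}

The maps $x\mapsto\Var(X_t)^{-1/2}(x-\E X_t)$ are affine bijections. Applying them at each time therefore commutes with $X\mapsto X^R$, and preserves the Markov property and finite-dimensional convergence. For $d=1$ it leaves $c$ and $\alpha$ unchanged. Moreover, in Theorem~\ref{thm:B}, multiplication by $t\mapsto\sqrt{K(t,t)}$ is continuous on $\CC([a,b],\R)$. So \emph{we assume in all proofs that $X$ is standardized}.

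The next lemma is known; see \cite{Bor} for (ii) when $d=1$, and \cite[Appendix A and Proposition 6.5]{Ley}. Only Section~\ref{sec:C} uses $d>1$.

\begin{lem}\label{lem:gauss}
Let $X$ be a standardized Gaussian process with covariance $c$.
\begin{enumerate}
\item[(i)] $X^R$ is standardized and Gaussian. If $R[s,t]=\{t_0<\dots<t_p\}$, its covariance $c_R$ satisfies
\begin{equation}\label{eq:prod}
c_R(s,t)=c(t_0,t_1)\,c(t_1,t_2)\cdots c(t_{p-1},t_p).
\end{equation}
\item[(ii)] $X$ is Markov if and only if $c$ is multiplicative.
\item[(iii)] Any standardized Markov process with Gaussian two-time marginals is Gaussian.
\end{enumerate}
\end{lem}

We also use freely that centred Gaussian vectors converge in law if and only if their covariance matrices converge, the limit being centred Gaussian with the limiting covariance. This can be read off their characteristic functions.

\section{Proof of Proposition~\ref{pro:A}}\label{sec:A}

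\begin{proof}[Existence]
As $c\le1$, we have $\alpha\ge0$, so $A(t)=\int_0^t\alpha$ is non-decreasing. Let $B$ be a Brownian motion and, as in Doob's representation of the Ornstein--Uhlenbeck process \cite{Doo}, put $Y_t=e^{-A(t)}B_{e^{2A(t)}}$. This process is standardized and Gaussian. Its covariance is the function $q$ of \eqref{eq:q}, which is continuous and multiplicative, so $Y$ is Markov. Its rate is $\alpha$, because uniform continuity of the integrand on compact sets gives
\begin{equation}\label{eq:rateq}
\frac{1-q(v,v+h)}h=\frac1h\int_v^{v+h}\alpha(u)\,q(v,u)\,du\xrightarrow[h\to0^+]{}\alpha(v),
\end{equation}
locally uniformly in $v$.
\end{proof}

\begin{proof}[Uniqueness]
The covariance $\tilde q$ of any mimicking process is continuous and multiplicative. Fix $s$ and let $f(t)=\tilde q(s,t)/q(s,t)$ for $t\ge s$. As $h\to0^+$,
\[
f(t+h)=f(t)\,\frac{\tilde q(t,t+h)}{q(t,t+h)}=f(t)\,\frac{1-\alpha(t)h+o(h)}{1-\alpha(t)h+o(h)}=f(t)+o(h).
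\]
A continuous function whose right derivative vanishes everywhere is constant. Hence $f\equiv f(s)=1$ and $\tilde q=q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We use Kolmogorov's continuity and tightness criteria in the following form; see \cite[Theorem 2.9]{LG} and \cite[Theorem 23.7]{Kal}.

\begin{them}[Kolmogorov]\label{thm:kol}
Let $Z^n$, $1\le n\le\infty$, be real processes on $[a,b]$ such that $\E|Z^n_t-Z^n_s|^4\le C|t-s|^2$ for some constant $C$ and all $n,s,t$. Then each $Z^n$ has a continuous modification. If the finite-dimensional laws of $Z^n$ converge to those of $Z^\infty$, then $Z^n\to Z^\infty$ weakly in $\CC([a,b],\R)$.
\end{them}

For $x_i,y_i\in[-1,1]$, replacing the $x_i$ by the $y_i$ one at a time gives
\begin{equation}\label{eq:tel}
|x_1\cdots x_p-y_1\cdots y_p|\le\sum_{i=1}^p|x_i-y_i|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
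By \eqref{eq:hyp}, $\alpha$ is a locally uniform limit of the continuous functions $v\mapsto L_v(h)$. It is thus finite and continuous, and Proposition~\ref{pro:A} provides the unique mimicking process $Y$, with covariance $q$. Fix $a<b$ and set
\[
\omega(\delta)=\sup\Big\{\frac{|c(s,t)-q(s,t)|}{t-s}\ ;\ a\le s<t\le b,\ t-s\le\delta\Big\}.
\]
By \eqref{eq:hyp} and \eqref{eq:rateq}, $\omega(\delta)\to0$ as $\delta\to0$. Since $|c-q|\le2$, it follows that $\omega$ is bounded.

Let $\delta_n\to0$ be the mesh of $R_n[a,b]$. For $a\le s<t\le b$, the partition $R_n[s,t]=\{t_0<\dots<t_p\}$ has mesh at most $\delta_n$. By \eqref{eq:prod}, the multiplicativity of $q$, and \eqref{eq:tel},
\begin{equation}\label{eq:key}
|c_{R_n}(s,t)-q(s,t)|=\Big|\prod_{i=1}^pc(t_{i-1},t_i)-\prod_{i=1}^pq(t_{i-1},t_i)\Big|\le\omega(\delta_n)\,(t-s).
\end{equation}
So the covariances converge, and with them the finite-dimensional laws. Now let $M=\sup\omega+\max_{[a,b]}\alpha$. Since $1-q(s,t)\le\int_s^t\alpha$, the same inequality \eqref{eq:key} gives, for every $n$,
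\[
\E|X^{R_n}_t-X^{R_n}_s|^4=12\,\big(1-c_{R_n}(s,t)\big)^2\le12M^2(t-s)^2 .
\]
This bound holds for $Y$ too, and Theorem~\ref{thm:kol} concludes the proof.
\end{proof}

\section{Proof of Proposition~\ref{pro:C}}\label{sec:C}

\begin{proof}
All entries of the matrices $c_R(s,t)$ lie in $[-1,1]$. For a finite set $F\subset\R$, let $\mathcal K_F$ be the closure of $\{c_R\,;\,R\supset F\}$ in the topology of pointwise convergence on $\R^2$. These sets are non-empty, compact by Tychonoff's theorem, and satisfy $\mathcal K_{F\cup G}\subset\mathcal K_F\cap\mathcal K_G$. Hence some $q$ belongs to all of them.

Symmetry, positive semi-definiteness and the value $I_d$ on the diagonal are closed conditions, so $q$ is the covariance of a standardized Gaussian process $Y$. For $s<t<u$, formula \eqref{eq:prod} gives $c_R(s,u)=c_R(s,t)c_R(t,u)$ whenever $t\in R$. As $q\in\mathcal K_{\{t\}}$, it satisfies the same identity, so $Y$ is Markov.

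Finally, fix $s<t$ and a partition $F_n$ of $[s,t]$ with mesh at most $1/n$. As $q\in\mathcal K_{F_n}$, some $R_n\supset F_n$ satisfies $\|c_{R_n}(s,t)-q(s,t)\|\le1/n$. By \eqref{eq:prod}, the partitions $R_n[s,t]$ fulfil Definition~\ref{def:transform}(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:D}}\label{sec:D}

\begin{proof}
The series \eqref{eq:X} converges in $L^2$. It defines a standardized stationary Gaussian process with covariance $c(s,t)=k(t-s)$, where $k(h)=\sum_{j\ge1}2^{-j}\cos(2\pi\lambda_jh)$ is continuous and $k(0)=1$.

\medskip\noindent\textbf{The decorrelation rate.} For $h>0$, set
\[
L(h)=\frac{1-k(h)}h=\frac1h\sum_{j\ge1}2^{-j}\big(1-\cos(2\pi\lambda_jh)\big).
\]
All terms are non-negative. Keeping only the term $j=n$, we get
\begin{equation}\label{eq:big}
L\Big(\frac1{2\lambda_n}\Big)\ge2^{2-n}\lambda_n\longrightarrow+\infty .
\end{equation}
At $h=1/\lambda_{n+1}$ the terms $j>n$ vanish, because $\lambda_{n+1}$ divides $\lambda_j$. For the others we use $1-\cos x\le x^2/2$. As $\lambda_{n+1}=\lambda_n^3$, we get
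\begin{equation}\label{eq:small}
L\Big(\frac1{\lambda_{n+1}}\Big)\le\frac{2\pi^2\lambda_n^2}{\lambda_{n+1}}=\frac{2\pi^2}{\lambda_n}\longrightarrow0 .
\end{equation}

\medskip\noindent\textbf{Markov transforms.} Fix $\beta\in[0,+\infty]$. By \eqref{eq:big}, \eqref{eq:small} and the intermediate value theorem, there are $h_n\to0^+$ with $L(h_n)\to\beta$. The sequence $R_n=h_n\Z\cap[-n,n]$ is admissible. For $s<t$ and large $n$, the partition $R_n[s,t]$ consists of $N_n$ steps of length $h_n$ between two end steps of lengths $u_n,v_n\le h_n$, and $N_nh_n\to t-s$. Since $k(h_n)\to1$, we have $\ln k(h_n)=-(1+o(1))\,h_nL(h_n)$. Hence, by \eqref{eq:prod},
\begin{equation}\label{eq:grid}
c_{R_n}(s,t)=k(u_n)\,k(h_n)^{N_n}\,k(v_n)\longrightarrow e^{-\beta(t-s)} .
\end{equation}
Thus the finite-dimensional laws of $X^{R_n}$ converge to those of the centred Gaussian process with covariance $K_\beta$. This process is Markov because $K_\beta$ is multiplicative, which proves (i).

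\medskip\noindent\textbf{Local Markov transforms.} Let $Y$ be a standardized Gaussian Markov process with non-negative covariance, and fix $s<t$. Then $\E(Y_sY_t)$ lies in $[0,1]$, so it equals $e^{-\beta(t-s)}$ for some $\beta\in[0,+\infty]$. By \eqref{eq:grid}, the corresponding partitions $R_n[s,t]$ fulfil Definition~\ref{def:transform}(ii).

Conversely, let $Y$ be a local Markov transform of $X$. Each pair $(Y_s,Y_t)$ is a limit in law of standardized Gaussian pairs, so $Y$ is standardized and Gaussian by Lemma~\ref{lem:gauss}(iii). Since $k>0$ near $0$, the products \eqref{eq:prod} are positive for all fine enough partitions. Their limit $\E(Y_sY_t)$ is therefore non-negative, which proves (ii).
\end{proof}

\appendix
\section{Gaussian regression}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For $t\ge r$, write $X_t=c(r,t)^\top X_r+\rho_{r,t}$. The residuals $\rho_{r,t}$ satisfy
\begin{equation}\label{eq:res}
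\E(X_s\rho_{r,t}^\top)=c(s,t)-c(s,r)c(r,t).
\end{equation}
Uncorrelated jointly Gaussian families are independent. Taking $s=r$, we see that $(\rho_{r,t})_{t\ge r}$ is independent of $X_r$.

\smallskip
(i) Let $R=\{r_1<\dots<r_\ell\}$ and $r_{\ell+1}=+\infty$. Take independent copies $X^0,\dots,X^\ell$ of $X$, with residuals $\rho^0,\dots,\rho^\ell$. Define a Gaussian process $Z$ by $Z_t=X^0_t$ for $t\le r_1$ and
\[
Z_t=c(r_i,t)^\top Z_{r_i}+\rho^i_{r_i,t}\qquad\text{for }r_i<t\le r_{i+1}.
\]
By induction, $Z_{r_i}$ has law $\NN(0,I_d)$ and is independent of $X^i$, so $Z$ has the law of $X$ on $[r_i,r_{i+1}]\cap\R$. Up to time $r_i$, the process $Z$ depends only on $X^0,\dots,X^{i-1}$. After that time it depends only on $Z_{r_i}$ and $X^i,\dots,X^\ell$. Hence $Z$ is Markov at each $r_i$, and has the law of $X^R$. For $s\le r_i<t\le r_{i+1}$, the definition of $Z$ gives $c_R(s,t)=c_R(s,r_i)c(r_i,t)$, and \eqref{eq:prod} follows by induction on $p$.

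\smallskip
(ii) If $c$ is multiplicative, \eqref{eq:res} shows that $(\rho_{r,t})_{t\ge r}$ is independent of $(X_s)_{s\le r}$, so $X$ is Markov at every $r$. Conversely, if $X$ is Markov, then $\E(\rho_{r,t}\mid X_s,\,s\le r)=\E(\rho_{r,t}\mid X_r)=0$, so \eqref{eq:res} vanishes for $s\le r\le t$.

\smallskip
(iii) Let $Y$ be such a process, $q$ its covariance, and $t_0<\dots<t_p$. The variable $Y_{t_i}-q(t_{i-1},t_i)^\top Y_{t_{i-1}}$ is Gaussian and independent of $Y_{t_{i-1}}$. By the Markov property it is independent of $(Y_{t_0},\dots,Y_{t_{i-1}})$. So $(Y_{t_0},\dots,Y_{t_i})$ is Gaussian, by induction on $i$.
\end{proof}

\end{document}
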